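\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension-Free Maximal Inequalities in $\Z_{m+1}^N$]
{A Short Proof of the Dimension-Free $L^p$-Maximal Inequality in $\Z_{m+1}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $m\geq 2$, let $\sigma_k$ be the uniform probability measure on the
Hamming sphere of radius $k$ in $\Z_{m+1}^N$. Greenblatt, Kolla and Krause
proved that, for every $p>1$,
\[
\Big\|\max_{0\leq k\leq N}|\sigma_k*f|\Big\|_{L^p(\Z_{m+1}^N)}
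\leq C\,\|f\|_{L^p(\Z_{m+1}^N)}
\]
with $C$ independent of $N$. We give a short proof, based on finite
differences in the radius, whose only tools are Doob's inequality,
Plancherel's theorem and the Riesz--Thorin theorem. The resulting constant
depends on $p$ alone. The corresponding theorem for the hypercube follows
from the case $m=3$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For $p>1$, the Hardy--Littlewood maximal operator over Euclidean balls is
bounded on $L^p(\RR^N)$ uniformly in $N$, by the work of Stein and
Str\"omberg \cite{SS}. Bourgain \cite{B} showed that the same is true for
cubes. This note concerns a discrete counterpart of these results.

Give $\Z_{m+1}^N$ the Hamming metric, in which $|y|$ is the number of nonzero
coordinates of $y$. Let $\sigma_k$ be the uniform probability measure on the
sphere $\{|y|=k\}$, and put
\[
Mf:=\max_{0\leq k\leq N}|\sigma_k*f|.
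\]
We prove the following.

\begin{theorem}\label{MAIN}
For each $1<p\leq\infty$ there is a constant $C_p$ such that, for all
$m\geq2$, all $N\geq1$ and all $f:\Z_{m+1}^N\to\mathbb C$,
\[
\|Mf\|_{L^p(\Z_{m+1}^N)}\leq C_p\|f\|_{L^p(\Z_{m+1}^N)}.
\]
\end{theorem}

With a constant that may also depend on $m$, this is the main theorem of
Greenblatt, Kolla and Krause \cite{GKK}. The hypercube, $m=1$, had been
treated by Harrow, Kolla and Schulman \cite{HKS} for $p=2$ and by Krause
\cite{K} for all $p>1$. For a noncommutative version, see Gao and Xu
\cite{GX}.

The proof in \cite{GKK} follows the method of Stein \cite{S} and Nevo--Stein
\cite{NS}. It places the spherical means in a family of Ces\`aro means of
complex order, controls these by the Hopf--Dunford--Schwartz theorem at one
end and by a sequence of square functions at the other, and applies Stein's
interpolation theorem for analytic families. The square function bounds rest
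on a decay estimate for Krawtchouk polynomials, and the argument is run
separately for small and for large radii.

We use none of this machinery. Our proof has three steps.
\begin{enumerate}
\item Averages of $\sigma_l$ over about $\sqrt k$ consecutive radii near $k$
are dominated by the noise operators, whose maximal function is bounded by
Doob's inequality.
\item The $t$-th difference of $\sigma_k$ in the radius has $L^2$ operator
norm at most $(3t/k)^t$. This is a direct count.
\item Taking $t$-th differences with steps up to $\sqrt k$ writes $\sigma_k$
as a term controlled by (1), plus an error whose operator norm is $O_t(1)$ on
$L^1$ and $O_t(k^{-t/2})$ on $L^2$. For large $t$, the $L^p$ operator norms
of the errors are summable in $k$.
\end{enumerate}

Several of these ideas have precedents. The comparison with noise comes from
\cite{HKS}, and the use of $\sigma_N$ to reach large radii from \cite{GKK}.
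The martingale representation of noise is a standard instance of Rota's
dilation \cite{R}. Step (2) is a probabilistic form of the Krawtchouk
difference relation used in \cite{HKS,K,GKK}; a similar bound for derivatives
of product multipliers appears in \cite[\S3]{MSW}. The plan of step (3), to
approximate to high order in $L^2$, interpolate each error with a trivial
$L^1$ bound and sum over all radii, is the one used for Euclidean balls in
$\Z^d$ by Hormozi, Niksi\'nski and Wr\'obel \cite{HNW} and by Jin and Su
\cite{JS}. They construct their approximations by saddle-point analysis. Here
it is enough to average a finite difference over its step, which is the
classical Steklov mean of approximation theory \cite{DL}.

\begin{remark}\label{cliques}
The value $\sigma_k*f(x)$ is the mean of $f$ over the points at distance $k$
from $x$. Hence Theorem \ref{MAIN} holds on $X^N$, with the Hamming metric,
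for any finite set $X$ with at least three elements.
\end{remark}

The results of \cite{HKS} and \cite{K} are a consequence. We record the
deduction, although nothing below depends on it.

\begin{cor}\label{cube}
Theorem \ref{MAIN} also holds for $m=1$, with constant $4C_p$.
\end{cor}

\begin{proof}[Proof, assuming Theorem \ref{MAIN}]
Choose $n\geq0$ with $3n+1\leq N\leq 3n+3$, and consider the subgroup
\[
G:=\{000,011,101,110\}^n\times\{0\}^{N-3n}\subset\Z_2^N.
\]
For $0\leq k\leq n$, let $\tau_k$ be the uniform probability measure on the
elements of $G$ with exactly $k$ nonzero blocks. Remark \ref{cliques} with
$|X|=4$, applied on each coset of $G$, gives
$\|\max_k|\tau_k*f|\|_p\leq C_p\|f\|_p$. The same bound holds for the
translates of the $\tau_k$ by $(0,\dots,0,1)$. The measure $\tau_k$ lives on
the sphere of radius $2k$, and its translate on the sphere of radius $2k+1$.
Averaging them over all permutations of the coordinates therefore yields
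$\sigma_{2k}$ and $\sigma_{2k+1}$, and by Minkowski's inequality
\[
\Big\|\max_{r\leq 2n+1}|\sigma_r*f|\Big\|_p\leq 2C_p\|f\|_p.
\]
Finally, $2n+1\geq\lfloor N/2\rfloor$, and $\sigma_{N-r}$ is the translate of
$\sigma_r$ by $(1,\dots,1)$.
\end{proof}

The paper is organized as follows. Step (1) is carried out in
\S\ref{smooth}. In \S\ref{comparison} we state the estimate of step (2) as
Proposition \ref{tech} and deduce Theorem \ref{MAIN}. Proposition \ref{tech}
is proved in \S\ref{techproof}.

\subsection{Notation}
We write $[N]:=\{1,\dots,N\}$, $c_m:=\frac m{m+1}$ and $p':=\frac p{p-1}$.
Norms are taken with respect to counting measure, and measures are identified
with functions. The symbol $\prod$, applied to measures, denotes convolution.

Let $\delta$ be the unit mass at $0$, and let $\alpha_i$ be the uniform
probability measure on the $m$ nonzero points of the $i$th coordinate axis.
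For $U\subset[N]$, the measure $\alpha_U:=\prod_{i\in U}\alpha_i$ is uniform
on the points whose set of nonzero coordinates is $U$. Thus
\begin{equation}\label{sphere}
\sigma_k=\binom Nk^{-1}\sum_{|U|=k}\alpha_U.
\end{equation}
The Fourier transform is
$\F\nu(\xi):=\sum_y\nu(y)e^{-2\pi\sqrt{-1}\,\xi\cdot y/(m+1)}$, for
$\xi\in\Z_{m+1}^N$.

We use two classical inequalities, both for $1<p<\infty$. \emph{Doob's
inequality} says that if $f_0,\dots,f_n$ are the conditional expectations of
$f$ with respect to a monotone sequence of $\sigma$-algebras, then
$\|\max_j|f_j|\|_p\leq p'\|f\|_p$. The second is
\begin{equation}\label{RT}
\|\nu*f\|_p\leq\|\nu\|_1^{1-\theta}\,\|\F\nu\|_\infty^{\theta}\,\|f\|_p,
\qquad \theta:=\frac{2}{\max(p,p')}.
\end{equation}
This is the Riesz--Thorin theorem, applied to the bound $\|\nu\|_1$ on $L^1$
or $L^\infty$ and to Plancherel's bound $\|\F\nu\|_\infty$ on $L^2$.

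\section{The Smooth Spherical Maximal Operator in $\Z_{m+1}^N$}\label{smooth}

\begin{proposition}\label{smoothbound}
For $1<p<\infty$, the operator
\[
M_Sf:=\max_{0\leq a<k\leq N}\ \frac1{k-a+\sqrt k}\sum_{a\leq l<k}\sigma_l*|f|
\]
satisfies $\|M_Sf\|_p\leq 12p'\|f\|_p$.
\end{proposition}

\subsection{The noise operators}
For $0\leq s\leq1$, define the noise measure
\begin{equation}\label{noise}
\mu_s:=\prod_{i=1}^N\big((1-s)\delta+s\alpha_i\big)
=\sum_{l=0}^N\binom Nl s^l(1-s)^{N-l}\,\sigma_l,
\end{equation}
where the second equality follows from \eqref{sphere}. Put
$\N_*f:=\sup_{0\leq s\leq1}|\mu_s*f|$.

\begin{lemma}\label{noisebound}
For $1<p<\infty$ we have $\|\N_*f\|_p\leq2p'\|f\|_p$.
\end{lemma}

\begin{proof}
Let $u_i:=(1-c_m)\delta+c_m\alpha_i$ be the uniform probability measure on
the whole $i$th axis, and let $u_U:=\prod_{i\in U}u_i$. Then $u_U*f$ is the
conditional expectation of $f$ given the coordinates outside $U$. Take
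$\omega_1,\dots,\omega_N$ independent and uniform in $[0,1]$, and set
$U(v):=\{i:\omega_i\leq v\}$ for $0\leq v\leq1$. By independence,
\[
\E\,u_{U(v)}=\prod_{i=1}^N\big((1-v)\delta+vu_i\big)=\mu_{c_mv}.
\]
For each fixed $\omega$, the sets $U(v)$ form a finite chain. The
inequalities of Minkowski and Doob therefore give
\[
\Big\|\sup_{0\leq s\leq c_m}|\mu_s*f|\Big\|_p
\leq\E\,\Big\|\max_{0\leq v\leq 1}|u_{U(v)}*f|\Big\|_p\leq p'\|f\|_p.
\]
Since $u_i*\alpha_i=u_i$, we also have
\[
\mu_{c_mv}*\sigma_N=\prod_{i=1}^N\big((1-v)\alpha_i+vu_i\big)=\mu_{1-v/(m+1)}.
\]
So the range $c_m\leq s\leq1$ is covered by applying the same estimate to
$\sigma_N*f$, whose norm is at most $\|f\|_p$.
\end{proof}

\subsection{Proof of Proposition \ref{smoothbound}}
Let $f\geq0$ and $0\leq a<k\leq N$. The function
\[
b_l(s):=(N+1)\binom Nl s^l(1-s)^{N-l}
\]
is a beta probability density on $[0,1]$, with mean $\frac{l+1}{N+2}$ and
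variance
\[
\frac{(l+1)(N-l+1)}{(N+2)^2(N+3)}\leq\frac{l+1}{(N+2)^2}.
\]
By Chebyshev's inequality, $\int_Ib_l\geq\frac34$ whenever $a\leq l<k$, where
\[
I:=\Big[\frac{a-2\sqrt k}{N+2},\ \frac{k+2\sqrt k}{N+2}\Big]\cap[0,1].
\]
Integrating \eqref{noise} over $I$ and discarding the other radii, we get
\[
\frac34\sum_{a\leq l<k}\sigma_l*f\leq(N+1)\int_I\mu_s*f\,ds
\leq\big(k-a+4\sqrt k\big)\,\N_*f.
\]
Hence $M_Sf\leq6\,\N_*f$, and Lemma \ref{noisebound} finishes the proof.
\qed

\section{The Comparison -- Finite Differences}\label{comparison}

For positive integers $t$ and $l$ with $tl\leq k\leq N$, the $t$-th
difference of $\sigma_k$ with step $l$ is
\[
\triangle_l^t\sigma_k:=\sum_{j=0}^t(-1)^j\binom tj\sigma_{k-jl}.
\]
We need one Fourier estimate, for step $1$. It is proved in
\S\ref{techproof}.

\begin{proposition}\label{tech}
If $m\geq2$ and $1\leq t\leq k\leq N$, then
\[
\|\F\triangle_1^t\sigma_k\|_\infty\leq3^t\binom kt^{-1}
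\leq\Big(\frac{3t}k\Big)^t.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{MAIN}, assuming Proposition \ref{tech}]
The case $p=\infty$ is trivial, so let $1<p<\infty$. We may assume that
$f\geq0$. With $\theta$ as in \eqref{RT}, fix $t:=\lceil4/\theta\rceil$,
which depends only on $p$. For $4t^2\leq k\leq N$, put
\[
h:=\lfloor\sqrt k\rfloor,\qquad
\rho_k:=\frac1h\sum_{l=1}^h\triangle_l^t\sigma_k.
\]
This is well defined because $th\leq k/2$.

We first bound $\sigma_k-\rho_k$. For each $1\leq j\leq t$, the radii $k-jl$
with $1\leq l\leq h$ are distinct and lie in $[k-th,k)$. Therefore
\[
\sigma_k-\rho_k=\frac1h\sum_{j=1}^t(-1)^{j+1}\binom tj\sum_{l=1}^h\sigma_{k-jl}
\leq\frac{2^t}h\sum_{k-th\leq r<k}\sigma_r.
\]
As $\sqrt k\leq2h$, it follows that
\begin{equation}\label{pointwise}
\sigma_k*f\leq2^t(t+2)M_Sf+|\rho_k*f|.
\end{equation}

Next we bound $\rho_k$. Clearly $\|\rho_k\|_1\leq2^t$. Expand both sides of
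\[
(1-z^l)^t=(1+z+\dots+z^{l-1})^t(1-z)^t
\]
and replace each power $z^j$ by $\sigma_{k-j}$. For $l\leq h$, this writes
$\triangle_l^t\sigma_k$ as a sum of $l^t$ terms $\triangle_1^t\sigma_r$, each
with $t\leq k/2\leq r\leq k$. Proposition \ref{tech} then gives
\[
\|\F\rho_k\|_\infty\leq h^t\Big(\frac{6t}k\Big)^t\leq(6t)^tk^{-t/2}.
\]
Since $t\theta\geq4$, we conclude from \eqref{RT} that
\begin{equation}\label{error}
\|\rho_k*f\|_p\leq(6t)^tk^{-2}\|f\|_p.
\end{equation}

Finally, by \eqref{pointwise},
\[
Mf\leq\sum_{\substack{0\leq k\leq N\\ k<4t^2}}\sigma_k*f
+2^t(t+2)M_Sf+\sum_{4t^2\leq k\leq N}|\rho_k*f|.
\]
Each $\sigma_k$ is a probability measure, so Proposition \ref{smoothbound}
and \eqref{error} yield
\[
\|Mf\|_p\leq\Big(4t^2+12p'\,2^t(t+2)+(6t)^t\sum_{k\geq1}k^{-2}\Big)\|f\|_p.
\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{tech}}\label{techproof}

Choose a $k$-element set $U\subset[N]$ uniformly at random, and then a
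$t$-element set $V\subset U$ uniformly at random. Consider the signed measure
\[
\nu_{U,V}:=\alpha_{U\setminus V}*\prod_{i\in V}(\alpha_i-\delta)
=\sum_{W\subset V}(-1)^{|W|}\alpha_{U\setminus W}.
\]
The sum has $\binom tj$ terms with $|W|=j$, and by symmetry every subset of
$[N]$ of size $k-j$ is equally likely to occur among the sets $U\setminus W$.
Hence, by \eqref{sphere},
\[
\E\,\nu_{U,V}=\triangle_1^t\sigma_k.
\]

Fix a frequency $\xi$. The $(m+1)$th roots of unity sum to zero in each
nontrivial character, so $\F\alpha_i(\xi)$ equals $1$ if $\xi(i)=0$ and
$-1/m$ otherwise. Condition on $U$, and let $n$ be the number of $i\in U$
with $\xi(i)\neq0$. Then $\F\nu_{U,V}(\xi)=0$ unless all of $V$ lies among
these $n$ indices. That event has probability $\binom nt\big/\binom kt$, and
when it occurs,
\[
|\F\nu_{U,V}(\xi)|=\Big(\frac1m\Big)^{n-t}\Big(1+\frac1m\Big)^t
\leq\Big(\frac12\Big)^{n-t}\Big(\frac32\Big)^t=3^t2^{-n}.
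\]
This is the only place where we use $m\geq2$. Since $\binom nt\leq2^n$,
\[
\E\big[\,|\F\nu_{U,V}(\xi)|\ \big|\ U\,\big]
\leq3^t2^{-n}\binom nt\binom kt^{-1}\leq3^t\binom kt^{-1}.
\]
Averaging over $U$ gives the first inequality of the proposition. The second
follows from $\binom kt\geq(k/t)^t$. \qed

\end{document}
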